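\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\oR}{\overline{R}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{assumption}{Assumption}

\begin{document}
\mainmatter

\title{Lipschitz Bandits without Estimating the Lipschitz Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We consider stochastic bandits on $[0,1]^d$ whose mean-payoff function has
an unknown Lipschitz constant $L$ and bounded Hessians. Bubeck, Stoltz and Yu
obtained a regret of order $L^{d/(d+2)}\,T^{(d+1)/(d+2)}$ by estimating $L$ and
then running a minimax finite-armed strategy. We show that both steps can be
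dropped. Their bounds, with smaller constants and a smaller remainder, hold for
a greedy rule on a few fixed grids, in which each arm starts with a credit.
The analysis consists of one Taylor expansion and one maximal inequality.
A separate short argument establishes the bounds for the original strategy
as well.
\end{abstract}

\section{Introduction}

In a continuum-armed bandit problem, a player repeatedly selects a point of
$[0,1]^d$ and earns a noisy evaluation of an unknown function $f$ at this point.
If $f$ is Lipschitz with a known constant $L$, a finite-armed strategy run on a
suitable grid has a regret of order $L^{d/(d+2)}\,T^{(d+1)/(d+2)}$ after $T$
rounds; this method goes back to~\cite{Kle04}.
\smallskip

\noindent
\textbf{Adaptation by estimation.}
Bubeck, Stoltz and Yu~\cite[Theorem~2]{BSY11} reach the same order without
knowing $L$, provided that the Hessians of $f$ are bounded by some $M$, also
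unknown. They show that differences of bin averages approximate $L$, control
the empirical differences uniformly over the bins, and track the estimation
error through a grid of random size. On this grid they invoke the regret bound
of the INF strategy~\cite{AB10,ABL11}. We know of no simpler proof of their
bounds; the recent multiplayer extension~\cite{PZC26} relies on the same lemmas.
\smallskip

\noindent
\textbf{Adaptation without estimation.}
Over whole H{\"o}lder or Lipschitz classes, adaptation has a polynomial
cost~\cite{LC18,KLSZ19,Had19}. The result closest to ours is due to
Hadiji~\cite{Had19}, whose strategy moves from fine to coarse grids while
remembering its past plays. If $d=1$ and $f$ falls at most quadratically, with
constant $M$, from its maximum, the regret of that strategy is of order
$(\ln B)^{3/2}\max\{B,\,T M^{1/3}B^{-2/3}\}$ for any chosen $B\geq\sqrt{T}$.
Our starting point is that for $B=\sqrt{Tm}$ and $M\leq Lm$, the second term
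of this maximum is at most $L^{1/3}T^{2/3}$. The rate of~\cite{BSY11} is thus
the adaptive rate for second-order smoothness. To recover their theorem, one
needs this rate in every dimension, with a small constant and no logarithm in
the main term.
\smallskip

\noindent
\textbf{Links with unbalanced finite-armed strategies.}
Lattimore~\cite{Lat15} determined how far a strategy can favor some arms at
the expense of others. Up to constants, Lemma~\ref{lm:greedy} below is a
guarantee of the kind he obtained for a variant of MOSS~\cite{AB10}, and our
credits are a dyadic form of his harmonic allocation. We also borrow from
these analyses the idea of integrating the tail of the lowest value taken by
an index. The rule we use is a version of the classical greedy rule with
optimistic initial values~\cite{SB18}; with a credit common to all arms, it
belongs to the family studied in~\cite{ZLW26}.
\smallskip

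\noindent
\textbf{Our contributions.}
We give a proof of a few lines that this rule enjoys an unbalanced guarantee,
and deduce from it a bound that implies those of~\cite{BSY11} for all values
of the parameters. The proof involves no estimate of $L$, no union bound, no
random grid and no imported regret bound. This economy comes from changing the
strategy. Since the theorem of~\cite{BSY11} names a specific strategy, we also
treat that one. There we keep the original plan, but a single integral
identity replaces the approximation lemma.
\smallskip

\noindent
\textbf{Outline of the paper.}
Section~\ref{sec:set} states the bounds to be proved.
Section~\ref{sec:main} contains the new proof, and Section~\ref{sec:orig},
which is independent of it, deals with the original strategy. The appendix
only serves to justify a correction to the printed statement.

\section{Setting and notation}
\label{sec:set}

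Each arm $x\in[0,1]^d$ carries a distribution $\nu_x$ on $[0,1]$, with mean
$f(x)$. In round $t$, the player uses the past to select an arm $I_t$ and
receives a fresh draw $Y_t$ from $\nu_{I_t}$. With $f^\star=\max f$, the
expected regret is
\[
\oR_T = Tf^\star-\E\left[\sum_{t=1}^T Y_t\right].
\]
We write $p=d/(d+2)$ and $q=(d+1)/(d+2)=(1+p)/2$. For $L>0$ and $M\geq0$, the
class $\cF_{L,M}$ consists of the environments with the following
property.\footnote{In~\cite{BSY11} the Hessian bound is written for
$y\in[0,1]^d$ and applied to vectors of arbitrary signs.
Section~\ref{sec:main} needs it only for $y\in[0,1]^d$.}

\begin{assumption}
{\rm The function $f$ is twice differentiable, $\max_x\|\nabla f(x)\|_1=L$, and
$\bigl|y^{\top}H_f(x)\,y\bigr|\leq M\|y\|_\infty^2$ for all $x\in[0,1]^d$ and
$y\in\R^d$.}
\end{assumption}

Such an $f$ is $L$--Lipschitz for $\|\cdot\|_\infty$, so that each round
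contributes at most $\min\{1,L\}\leq L^p$ to the regret.

\subsection{The bounds to be established}

Theorem~2 of~\cite{BSY11} makes two claims about a strategy that knows $T$ but
neither $L$ nor $M$. The first involves two positive integer parameters $m$ and
$E$: if $m\geq 8M/L$, then
\begin{equation}
\label{eq:A}
\sup_{\cF_{L,M}}\oR_T\leq
T^{q}\left(9L^{p}+5\Bigl(2m\sqrt{\tfrac{2}{E}\ln(2T^{d+1})}\Bigr)^{p}\right)
+Em^d+2\sqrt{2Td^d}+1\,.
\end{equation}
The second concerns $m=\lfloor T^\alpha\rfloor$ and
$E=m^2\lceil T^{2\gamma/p}\rceil$, where
\begin{equation}
\label{eq:tuning}
0<\gamma<\frac{dq}{3d+2}
\qquad\mbox{and}\qquad
\alpha=\frac{1}{d+2}\left(q-\gamma\,\frac{3d+2}{d}\right).
\end{equation}
It reads, for all $L$ and $M$,
\begin{equation}
\label{eq:B}
\sup_{\cF_{L,M}}\oR_T\leq
\max\left\{\Bigl(\frac{8M}{L}+1\Bigr)^{1/\alpha},\
T^{q}\bigl(9L^p+\eps(T,d)\bigr)\right\},
\end{equation}
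where
\[
\eps(T,d)=5T^{-\gamma}\bigl(\ln(2T^d)\bigr)^{p}+T^{-\gamma}
+\frac{2\sqrt{2d^dT}+1}{T^{q}}\,.
\]

\subsection{How to read the printed statement}

We have corrected two slips in writing~\eqref{eq:B}. First, the last
denominator is printed in~\cite{BSY11} as $T^{-q}$. Taken literally, this
makes the printed bound larger than $L^pT$, hence true of every strategy; the
intended $\eps(T,d)$ tends to $0$. Second, the printed bound has $L^p(9+\eps)$
in place of $9L^p+\eps$, although the remainder in~\eqref{eq:A} has no factor
$L^p$. For $L\geq1$, the bound~\eqref{eq:B} implies that form, and
Appendix~\ref{sec:small} shows that no strategy achieves that form for
all $L>0$.

\section{Achieving the bounds without estimating $L$}
\label{sec:main}

We play on several grids at once and give each grid the same total credit.
The analysis then compares the player with the grid that suits $f$; the player
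never has to identify it.

\subsection{Two preliminary results}

For $k\geq2$, let $G_k=\{0,\frac{1}{k-1},\ldots,1\}^d$, and let $G_1$ consist
of the origin. Thus $G_k$ has $k^d$ points.

\begin{lemma}
\label{lm:grid}
Let $f\in\cF_{L,M}$ and let $m,k$ be positive integers with $m\geq 8M/L$. Then
some $x\in G_k$ satisfies $f^\star-f(x)\leq Lm/k^2$.
\end{lemma}

\begin{proof}
For $k=1$, use the Lipschitz property. For $k\geq2$, round each coordinate of
a maximizer $x^\star$ upward to get $x\in G_k$. If $x^\star_i\in\{0,1\}$ then
$x_i=x^\star_i$, and otherwise $\partial_if(x^\star)=0$. Hence
$\nabla f(x^\star)\cdot(x-x^\star)=0$, and Taylor's formula gives
$f^\star-f(x)\leq M/\bigl(2(k-1)^2\bigr)\leq 2M/k^2\leq Lm/k^2$.
\qed
\end{proof}

Now take a finite list of arms $x_i$ with credits $a_i>0$; a point listed twice
counts as two arms. Let $S_i(n)$ be the sum of the first $n$ terms of an
i.i.d.\ sequence with law $\nu_{x_i}$, which supplies the successive rewards of
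arm $i$. The \emph{index} of arm $i$, once it has been pulled $n$ times, is
\[
\frac{S_i(n)+a_i}{n}\qquad(+\infty\mbox{ if }n=0)\,.
\]
The \emph{greedy rule} always pulls an arm of largest index.

We use two textbook facts. A variable $Y\in[0,1]$ with mean $\mu$ satisfies
$\E\,e^{\lambda(\mu-Y)}\leq e^{\lambda^2/8}$ for all real $\lambda$ (Hoeffding's
lemma). A nonnegative supermartingale started at $1$ ever reaches a level $c>0$
with probability at most $1/c$ (Ville's inequality).

\begin{lemma}
\label{lm:greedy}
For every arm $j$ of the list, the greedy rule satisfies
\[
\oR_T\leq T\bigl(f^\star-f(x_j)\bigr)+\frac{T}{8a_j}+\sum_i(a_i+1)\,.
\]
\end{lemma}

\begin{proof}
Put $\mu=f(x_j)$ and
$\theta=\min\bigl\{\mu,\ \inf_{n\geq1}(S_j(n)+a_j)/n\bigr\}\in[0,1]$.
The index of $j$ never falls below $\theta$, so every arm has index at least
$\theta$ whenever it is pulled. If arm $i$ is pulled $N_i\geq2$ times in all,
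its last pull shows that $S_i(N_i-1)+a_i\geq(N_i-1)\theta$. Therefore
$S_i(N_i)\geq N_i\theta-a_i-1$, which is also true when $N_i\leq1$. Summing
over $i$,
\[
\sum_{t=1}^TY_t\geq T\theta-\sum_i(a_i+1)\,.
\]
For $u>0$, the process $\exp\bigl(8u(n\mu-nu-S_j(n))\bigr)$, $n\geq0$, is a
supermartingale by Hoeffding's lemma. If $\theta<\mu-u$, it exceeds $e^{8ua_j}$
for some $n$. Ville's inequality thus gives
$\PP(\mu-\theta>u)\leq e^{-8ua_j}$. Integrating over $u$ yields
$\E\,\theta\geq\mu-1/(8a_j)$, and the lemma follows.
\qed
\end{proof}

\subsection{A strategy in one phase}

The strategy is given in Figure~\ref{fig:strat}. It has no parameter $E$. When
$m^d>T$ its list is empty, and it may play anything.

\begin{figure}[t]
\rule{\linewidth}{.5pt}
{\small
\emph{Parameters}: positive integers $T$ and $m$.
\medskip

\emph{Initialization}:
\begin{enumerate}
\item Set $B=\sqrt{Tm^d}$ and
$\cK=\bigl\{k\in\{m,2m,4m,\ldots\}:\ k^d\leq B\bigr\}$;
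\item For each $k\in\cK$, list all points of $G_k$, each with credit $B/(8k^d)$.
\end{enumerate}

\emph{In each round}: pull a listed arm maximizing
\[
\frac{\mbox{its credit}+\mbox{the sum of its past rewards}}
{\mbox{the number of its past pulls}}\,.
\]
}
\rule{\linewidth}{.5pt}
\caption{\label{fig:strat} The greedy rule on several grids.}
\end{figure}

\begin{theorem}
\label{th:main}
If $m\geq8M/L$ and $m^d\leq T$, the strategy of Figure~\ref{fig:strat}
satisfies
\begin{equation}
\label{eq:new}
\sup_{\cF_{L,M}}\oR_T\leq 5L^pT^q
+\sqrt{Tm^d}\left(4+\frac{1}{10}\ln\frac{T}{m^d}\right).
\end{equation}
Consequently, for all $d,T\geq1$, it satisfies~\eqref{eq:A} for every
$m\geq8M/L$ and every $E$. With $m=\lfloor T^\alpha\rfloor$, it
satisfies~\eqref{eq:B} for all $\gamma$ and $\alpha$ as in~\eqref{eq:tuning}.
\end{theorem}

\begin{remark}
For $d=1$ and fixed $m$, the remainder in~\eqref{eq:new} is of order
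$\sqrt{T}\ln T$. The one in~\eqref{eq:A} is at least of order $T^{4/7}$,
whatever the choice of $E$.
\end{remark}

\begin{proof}
There are at most $1+\frac12\log_2(T/m^d)$ grids, each with total credit $B/8$,
and they contain at most $2B$ arms altogether. By Lemmas~\ref{lm:grid}
and~\ref{lm:greedy}, for every $k\in\cK$,
\begin{equation}
\label{eq:k}
\oR_T\leq\frac{TLm}{k^2}+\frac{Tk^d}{B}
+B\left(3+\frac1{10}\ln\frac{T}{m^d}\right).
\end{equation}
At the real value $\kappa=(LmB)^{1/(d+2)}$ of $k$, the first two terms both
equal $L^pT^q$. If $\kappa^d>B$, then $L^pT^q>T$ and there is nothing to prove.
Otherwise, the largest $k\in\cK$ with $k\leq\max\{\kappa,m\}$ exceeds
$\kappa/2$. For this $k$, the first term is at most $4L^pT^q$ and the second at
most $T(\kappa^d+m^d)/B=L^pT^q+B$. This proves~\eqref{eq:new}. It remains only
to compare right-hand sides.
\medskip

The bound~\eqref{eq:A} is trivial if $m^d>T$. Otherwise, put
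$\tau=\sqrt{T/m^d}\geq1$ and $v=E/\tau$. Even without their logarithmic factor,
the two terms of~\eqref{eq:A} containing $E$ add up to at least
\[
5T^q\Bigl(\frac{m^2}{E}\Bigr)^{p/2}+Em^d
=B\Bigl(5\Bigl(\frac{\tau}{v}\Bigr)^{p/2}+v\Bigr)
\geq B\Bigl(5+\frac{5p}{2}\ln\frac{\tau}{v}+v\Bigr).
\]
Since $\ln v\leq v/e$ and $5/6\leq5p/2\leq e$, this is at least
$B(5+\frac56\ln\tau)$, whereas the remainder in~\eqref{eq:new} is
$B(4+\frac15\ln\tau)$.
\medskip

For~\eqref{eq:B}, if $T=1$ or $m<8M/L$, then
$\oR_T\leq T\leq(1+8M/L)^{1/\alpha}$. Otherwise~\eqref{eq:new} applies, as
$\alpha d<1$. By~\eqref{eq:tuning}, which gives $\gamma<2/15$ when $d=1$,
\[
q-\gamma-\frac{1+\alpha d}{2}=\frac{1-p}{4}\bigl(p+(d-2)\gamma\bigr)
\geq\frac{1-p}{20}\,,
\]
so that $B\leq T^{q-\gamma}\,T^{-(1-p)/20}$. From $\ln T\leq10\,T^{1/20}$ we
get $\ln T\leq10(\ln T)^p\,T^{(1-p)/20}$. The remainder in~\eqref{eq:new} is
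therefore at most
\[
T^{q-\gamma}\bigl(4+(\ln T)^p\bigr)
\leq5T^{q-\gamma}\bigl(\ln(2T^d)\bigr)^p\leq T^q\,\eps(T,d)\,,
\]
as required.
\qed
\end{proof}

\section{Achieving the bounds with the original strategy}
\label{sec:orig}

The strategy of~\cite{BSY11} is defined for $m\geq3$. It first pulls $E$
independent uniform arms in each bin $(b+[0,1]^d)/m$, where
$b\in\{0,\ldots,m-1\}^d$, and records the average rewards $\wh\mu_b$. It then
computes
\[
\wt L=\delta+m\max_{b,s}\bigl|\wh\mu_{b+s}-\wh\mu_b\bigr|\,,
\qquad\mbox{where}\quad\delta=m\sqrt{\tfrac2E\ln(2m^dT)}
\]
and the maximum is over $b\in\{1,\ldots,m-2\}^d$ and $s\in\{-1,1\}^d$. Finally,
with $r=(\wt L^2T)^{1/(d+2)}$ and $n=\lceil r\rceil$, it runs INF on the $n^d$
bins of side $1/n$, sampling uniformly in the selected bin. As in~\cite{BSY11},
we use that the expected regret of INF on $K$ arms with rewards in $[0,1]$,
over at most $T$ rounds, is at most $2\sqrt{2TK}$; see~\cite{AB10,ABL11}.

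\begin{theorem}
\label{th:orig}
Let $m\geq3$. This strategy satisfies~\eqref{eq:A} if $m\geq8M/L$. When
$m=\lfloor T^\alpha\rfloor$ and $E=m^2\lceil T^{2\gamma/p}\rceil$, it
satisfies~\eqref{eq:B} for all $\alpha,\gamma>0$ such that
\begin{equation}
\label{eq:cond}
(d+2)\alpha+2\gamma/p\leq q\,.
\end{equation}
\end{theorem}

\begin{remark}
Condition~\eqref{eq:cond} covers~\eqref{eq:tuning} when $d\geq2$. For every
$d$, it also covers the solution of the balancing equation in the proof
of~\cite{BSY11}, which is~\eqref{eq:tuning} with $3d+4$ in place of $3d+2$.
For $d=1$, the printed tuning~\eqref{eq:tuning} does not suit this strategy: on
$f(x)=x$, the first phase alone costs $Em/2\sim T^{2/3+\gamma}/2$, which
violates~\eqref{eq:B}. Theorem~\ref{th:main} has no such exception.
\end{remark}

\begin{proof}
We may assume $Em^d\leq T$, since otherwise~\eqref{eq:A} is trivial, and so
is~\eqref{eq:orig} below. Let $U$ and $V$ be independent and uniform on
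$[0,1]^d$ and $[0,1]$. The fundamental theorem of calculus gives
\begin{equation}
\label{eq:id}
m\,\E\bigl[\wh\mu_{b+s}-\wh\mu_b\bigr]=\E\bigl[s\cdot\nabla f(X)\bigr]\,,
\qquad X=\frac{b+U+Vs}{m}\,.
\end{equation}
All these numbers thus lie in $[-L,L]$. Choose $z$ and $s$ with
$s\cdot\nabla f(z)=L$, and an admissible $b$ whose bin lies within distance
$2/m$ of $z$; then $\E\|X-z\|_\infty\leq5/(2m)$. The function $s\cdot\nabla f$
is $2M$--Lipschitz, because
\[
4\,s^\top H_f\,y=(s+y)^\top H_f\,(s+y)-(s-y)^\top H_f\,(s-y)\leq8M
\quad\mbox{if }\|y\|_\infty\leq1\,.
\]
For this pair, \eqref{eq:id} is therefore at least $L-5M/m\geq3L/8$. By
Hoeffding's inequality, each $\wh\mu_b$ is farther than $\delta/(2m)$ from its
mean with probability at most $1/(m^dT)$. Hence
$3L/8\leq\wt L\leq L+2\delta$, except on an event of probability at most $1/T$,
which adds at most $1$ to the regret.

We have $n\leq\max\{d,(1+1/d)r\}$, so $n^d\leq d^d+er^d$. Given the first
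phase, the second one thus costs at most
\[
\frac{LT}{n}+2\sqrt{2Tn^d}
\leq T^q\bigl(L\wt L^{p-1}+5\wt L^p\bigr)+2\sqrt{2Td^d}\,.
\]
As $(8/3)^{1-p}\leq2$ and $(L+2\delta)^p\leq L^p+(2\delta)^p$, we obtain
\begin{equation}
\label{eq:orig}
\oR_T\leq T^q\bigl(7L^p+5(2\delta)^p\bigr)+\min\{1,L\}\,Em^d+2\sqrt{2Td^d}+1\,,
\end{equation}
which implies~\eqref{eq:A}.
\medskip

For~\eqref{eq:B}, the case $m<8M/L$ again gives $T\leq(1+8M/L)^{1/\alpha}$.
Otherwise we use~\eqref{eq:orig}. By~\eqref{eq:cond},
$\min\{1,L\}Em^d\leq2L^pT^q$, which brings the constant to $9$. Moreover, with
$\ell=\ln(2T^d)$,
\[
5(2\delta)^p\leq5T^{-\gamma}\bigl(8\ln(2m^dT)\bigr)^{p/2}
\leq T^{-\gamma}(5\ell^p+1)\,.
\]
To check the last step, note that $m^d\leq T$ and $3\leq m\leq T^{2/9}$, so that
$T\geq140$. If $d\geq2$, then $8\ln(2m^dT)\leq8\ell\leq\ell^2$. If $d=1$, then
$8\ln(2mT)\leq10\ell$ and $w=\ell^{1/6}\geq4/3$, whence
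$5(10\ell)^{1/6}\leq7.4\,w\leq5w^2+1$.
\qed
\end{proof}

\appendix

\section{The remainder cannot carry a factor $L^p$}
\label{sec:small}

The following argument is the usual one for lower bounds on
adaptation~\cite{LC18,Had19}, applied to smooth functions.

\begin{proposition}
Let $C,\alpha>0$. For $T$ large enough, no strategy satisfies
\[
\sup_{\cF_{L,M}}\oR_T\leq\max\bigl\{(1+8M/L)^{1/\alpha},\ CL^pT^q\bigr\}
\qquad\mbox{for all }L>0,\ M\geq0\,.
\]
\end{proposition}

\begin{proof}
Suppose that some strategy does. Fix $\beta$ with $d/2<\beta<d/(1+p)$ and a
smooth function $\varphi\geq0$ with maximum $1$ and support in $(0,1)^d$. Let
$n$ be a large even integer, $a=n^\beta$ and $h=a/\sqrt T$. The constants in
$O(\cdot)$ depend only on $C$, $d$ and $\varphi$. For each of the $n^d/2$ open
bins $Q$ of side $1/n$ in $\{x_1\leq1/2\}$, let $\varphi_Q$ be $\varphi$
rescaled to $Q$. Consider Bernoulli rewards with means
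\[
f_0(x)=\tfrac12+hx_1\qquad\mbox{or}\qquad f_Q=f_0+2h\varphi_Q\,.
\]
For fixed $n$, their ratios $M/L$ do not depend on $T$, while $L^pT^q$ is
proportional to $\sqrt T$. For large $T$, the means thus lie in $[1/2,3/4]$ and
the assumed bound is $CL^pT^q$.

Under $f_0$ this bound is $Ca^p\sqrt T$, and each pull in $\{x_1\leq1/2\}$
costs at least $h/2$. For some $Q$, the number $N$ of pulls in $Q$ therefore
satisfies $\E_0N\leq4Ca^{p-1}T/n^d$. By the chain rule, the Kullback--Leibler
divergence from the law of the history under $f_0$ to its law under $f_Q$ is
$O(h^2\,\E_0N)=O(a^{1+p}/n^d)$. Pinsker's inequality then gives $\E_QN\leq T/2$
if $n$ is large enough.

Under $f_Q$, each pull outside $Q$ costs at least $h$, so the regret is at
least $a\sqrt T/2$. But the Lipschitz constant of $f_Q$ is $O(hn)$, so the
assumed bound is $O\bigl((an)^p\sqrt T\bigr)$. This forces $a=O(n^{d/2})$,
which is false for large $n$.
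\qed
\end{proof}

\end{document}
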